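\documentclass[10pt,twoside,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{{\widetilde u}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Sol}{\mathcal S}

\begin{document}
\title{A short proof of multiplicity for a fourth order equation
from Maxwell-Chern-Simons vortex theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ricciardi's theorem that a fourth order
equation, covering the self-dual $U(1)$ and $CP(1)$
Maxwell-Chern-Simons models, has at least two solutions. Both
solutions come from Schauder's fixed point theorem, and an $L^1$
estimate separates their averages. The growth and structure
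assumptions of the original theorem are not needed.
\end{abstract}
\begin{description}
\item{\textsc{Key Words:}} fourth order elliptic equation,
Maxwell-Chern-Simons vortices, resonance, Schauder fixed point theorem
\item{\textsc{MSC 2020 Subject Classification:}} 35J60, 47H10
\end{description}

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}
On a compact surface, a self-dual Maxwell-Chern-Simons model may have
several vortex configurations with the same vortex points. Ricciardi
and Tarantello \cite{RT} found two of them for the $U(1)$ model of Lee,
Lee and Min \cite{LLM}. For the $CP(1)$ model, Chae and Nam \cite{CN}
constructed one. Ricciardi \cite{R} then obtained two solutions for a
general equation which covers both models (the second one in the
single-signed case). The purpose of this note is to prove her theorem
by a more elementary argument.

To state it, let $M$ be a compact connected Riemannian surface without
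boundary, of area $|M|$, and let $p_1,\ldots,p_n\in M$, $n\ge1$. Put
$A=4\pi n/|M|$ and define $\sigma$ by
\[
-\Delta\sigma=A-4\pi\sum_{j=1}^n\delta_{p_j},\qquad\int_M\sigma=0.
\]
Given $s\in\R$, $\eps,\lambda>0$ and a function $f$, and writing
$\us=\sigma+u$, the general vortex system of \cite{R2,R} reads
\begin{align}
\label{sysa}
-\Delta u&=\eps^{-1}\lambda\,(v-f(e^\us))-A,\\
\label{sysb}
-\Delta v&=\eps^{-1}\lambda f'(e^\us)e^\us(s-v)-\eps^{-2}(v-f(e^\us)).
\end{align}
The $U(1)$ model is the case $f(t)=t$, $s=1$, and the $CP(1)$ model is
the case $f(t)=(t-1)/(t+1)$. Elimination of $v$ leads to the equation
\begin{align}
\nonumber
\eps^2\Delta^2u-\Delta u={}&-\eps\lambda\,[f''(e^\us)e^\us+f'(e^\us)]\,
e^\us|\nabla\us|^2+2\eps\lambda\,\Delta f(e^\us)\\
\label{fourth}
&+\lambda^2f'(e^\us)e^\us(s-f(e^\us))-A.
\end{align}

\medskip\noindent\textbf{Assumptions on $f$:}
\begin{enumerate}
\item[($f$0)] $f\in C^\infty([0,+\infty))$, with $f'>0$ everywhere;
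\item[($f$1)] $f(0)<s<\sup f$.
\end{enumerate}

\begin{Theorem}
\label{thm:main}
Under assumptions ($f$0) and ($f$1) there are constants $\lambda_0>0$
and $c_0\in\R$ such that, whenever $\lambda\ge\lambda_0$ and
$0<\eps\le1/\lambda$, equation \eqref{fourth} has two smooth solutions
$u_-$, $u_+$ with
\[
\frac1{|M|}\int_Mu_-<c_0<\frac1{|M|}\int_Mu_+.
\]
\end{Theorem}

This contains Theorem~0.1 of \cite{R}, which gives two solutions for
$\lambda\ge\lambda_0$ and $0<\eps<\eps_\lambda$, with some
$\eps_\lambda>0$, under ($f$0), ($f$1) and two further conditions on
the growth and structure of $f$.

The proof in \cite{R} is variational. It constructs a subsolution,
minimizes a functional on $H^2$ above it, and analyzes the limit
$\eps\to0$ to show that the minimizer does not touch the obstacle. It
then verifies the Palais-Smale condition in two separate cases and
applies the mountain pass theorem. See \cite{CR} for a related
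treatment of the $CP(1)$ model. Another route, through the
Leray-Schauder degree, was taken by Han and Lin \cite{HL} for the
Maxwell-Chern-Simons $O(3)$ sigma model, and recently by Han and Song
\cite{HS} for a generalized Chern-Simons equation. In \cite{HS} one
starts from a solution given by the method of sub- and supersolutions,
and compares the degree on an order interval with the degree on a large
ball.

We shall use no subsolution, functional or degree computation, and no
limit $\eps\to0$. In Section~\ref{sec:setting} we reduce the problem to
an equation $-\Delta u=Q(u)-A$, where $Q$ is a nonlocal operator with
bounded range. Its solutions are the solutions of
$-\Delta u=Q(u)-\av{Q(u)}$ for which the average $\av{Q(u)}$ equals
$A$. In Section~\ref{sec:sign} we show that, for solutions of the
latter equation, $\av{Q(u)}-A$ is negative when the average of $u$ is
near $\pm\infty$, and positive when it equals a suitable number $c_0$.
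This last fact is the key point, and it follows from Chebyshev's
inequality. In Section~\ref{sec:existence} each of the two changes of
sign produces a solution. The method does not, however, identify the
solutions as a local minimum and a mountain pass.

Several ingredients are borrowed. The bounds $f(e^\us)\le s$ and
$f(0)\le v\le s$, the remark that they allow one to truncate $f$, and
the reading of \eqref{sysb} as a linear equation for $v$ are due to
Ricciardi \cite{R2}. The computation leading from the system to
\eqref{fourth} is that of \cite{R}. In the $U(1)$ case, the $L^1$ bound
on $\Delta(u+\eps\lambda v)$ which underlies Section~\ref{sec:sign} is
used for blow-up analysis by Ao, Kwon and Lee \cite{AKL}. Treating the
average of $u$ as a separate unknown is familiar in vortex theory from
\cite{T,RT}. The overall scheme is the classical one for bounded
nonlinearities at resonance, see Landesman and Lazer \cite{LL} and
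Amann, Ambrosetti and Mancini \cite{AAM}. The projection used in
Section~\ref{sec:existence} is a standard device for deducing the
Poincar\'e-Miranda theorem from Brouwer's; see \cite{M} for a survey of
such arguments. None of the results of these papers is assumed below.

\medskip
{\em Notation and standard facts.} We write $\av h=|M|^{-1}\int_Mh$,
$\|h\|_1=\av{|h|}$ and $M'=M\setminus\{p_1,\ldots,p_n\}$. The space
$C(M)$ carries the norm $\|\cdot\|_\infty$. In an isothermal coordinate
$z$ centered at $p_j$, the function $\sigma-k\log|z|^2$ is smooth,
where $k\ge1$ is the number of times $p_j$ is listed. Hence
$\sigma\in L^1$, $\sigma\to-\infty$ at each $p_j$, and $e^\sigma$ is
smooth on $M$. Apart from linear elliptic regularity, we use the
following textbook facts \cite{Au,GT}.
\begin{enumerate}
\item[(a)] For $h\in L^2$ there is a unique $Gh\in H^2$ with
$-\Delta Gh=h-\av h$ and $\av{Gh}=0$. The operator $G$ is symmetric on
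$L^2$ and bounded from $L^2$ to $H^2$, and $H^2$ embeds compactly in
$C(M)$.
\item[(b)] For $a,h\in C(M)$ with $a\ge1$, the equation
$-\eps^2\Delta w+aw=h$ has a unique solution $w\in H^2$. By the maximum
principle, $\|w\|_\infty\le\|h\|_\infty$, and $w\ge0$ if $h\ge0$.
\item[(c)] (Schauder) A continuous map of a Banach space into itself
whose range is relatively compact has a fixed point.
\end{enumerate}
By (a), there is $\kappa>0$, depending only on $M$, such that
\begin{equation}
\label{green}
\|Gh\|_\infty\le\kappa\|h\|_\infty,\qquad\|Gh\|_1\le\kappa\|h\|_1
\qquad\text{for all }h\in L^\infty.
\end{equation}
The second inequality follows from the first, because
$\|Gh\|_1=\av{h\,G(\operatorname{sgn}Gh)}$.

\section{Fixed point setting}
\label{sec:setting}
In this section $\eps,\lambda>0$ are arbitrary. We truncate the
nonlinearities and solve \eqref{sysb} for $s-v$, so that a single
second order equation remains.

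Let $m=s-f(0)>0$ and $t_*=f^{-1}(s)>0$. Fix a continuous function
$g:[0,+\infty)\to[0,+\infty)$ with compact support such that
$g(t)=tf'(t)$ for $0\le t\le t_*$. For $u\in C(M)$ set
\[
F_u=\bigl(s-f(e^{\sigma+u})\bigr)^+,\qquad g_u=g(e^{\sigma+u}),
\]
and let $N_u\in H^2$ be the solution, given by (b), of
\begin{equation}
\label{Ndef}
-\eps^2\Delta N_u+(1+\eps\lambda g_u)N_u=F_u.
\end{equation}
Since $0\le F_u\le m$, we have
\begin{equation}
\label{Nbound}
0\le N_u\le m.
\end{equation}
We define
\begin{equation}
\label{Qdef}
Q(u)=\eps^{-1}\lambda\,(F_u-N_u)=\lambda^2g_uN_u-\eps\lambda\,\Delta N_u,
\end{equation}
the two expressions being equal by \eqref{Ndef}.

\begin{Lemma}
\label{lem:Q}
The map $Q:C(M)\to C(M)$ is continuous, and
$\|Q(u)\|_\infty\le\lambda m/\eps$ for all $u$.
\end{Lemma}
\begin{proof}
The bound holds because $F_u$ and $N_u$ take values in $[0,m]$. The
maps $u\mapsto F_u$ and $u\mapsto g_u$ are continuous on $C(M)$. For
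$u,w\in C(M)$ we have
\[
(-\eps^2\Delta+1+\eps\lambda g_u)(N_u-N_w)=F_u-F_w-\eps\lambda(g_u-g_w)N_w,
\]
so that $\|N_u-N_w\|_\infty\le\|F_u-F_w\|_\infty+\eps\lambda
m\|g_u-g_w\|_\infty$ by (b). Thus $u\mapsto N_u$ is continuous as well.
\end{proof}

The truncation has no effect on solutions:

\begin{Lemma}
\label{lem:reduction}
Let $u\in H^2$ satisfy
\begin{equation}
\label{reduced}
-\Delta u=Q(u)-A.
\end{equation}
Then $u$ and $v=s-N_u$ are smooth and solve \eqref{sysa}--\eqref{sysb},
and $u$ solves \eqref{fourth}.
\end{Lemma}
\begin{proof}
On $M'$ we have $-\Delta\us=Q(u)$. The function $\phi=(\us-\log t_*)^+$
vanishes near each $p_j$, belongs to $H^1$, and satisfies $F_u\phi=0$.
Using it as a test function, we get
\[
\int_M|\nabla\phi|^2=\int_MQ(u)\phi=-\eps^{-1}\lambda\int_MN_u\phi\le0.
\]
So $\phi$ is constant, hence zero, and $e^\us\le t_*$. Therefore
$F_u=s-f(e^\us)$ and $g_u=f'(e^\us)e^\us$, and \eqref{reduced},
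\eqref{Ndef} become \eqref{sysa}, \eqref{sysb}. Since $u,v$ are bounded
and $f$, $e^\sigma$ are smooth, elliptic regularity shows that $u,v$
are smooth.

By \eqref{sysa}, $N_u=s-f(e^\us)+\eps\lambda^{-1}(\Delta u-A)$. We
substitute this in the last expression in \eqref{Qdef}. Then
\eqref{reduced} becomes
\[
\eps^2\Delta^2u-\Delta u=\eps\lambda\,\Delta f(e^\us)
+\eps\lambda\,g_u(\Delta u-A)+\lambda^2g_u(s-f(e^\us))-A.
\]
On $M'$ we have $\Delta u-A=\Delta\us$, so the chain rule gives
\[
g_u(\Delta u-A)=\Delta f(e^\us)-[f''(e^\us)e^\us+f'(e^\us)]\,e^\us|\nabla\us|^2.
\]
This proves \eqref{fourth} on $M'$. Finally,
$e^\us|\nabla\us|^2=\Delta e^\us-e^\us(\Delta u-A)$ extends smoothly to
$M$, and so \eqref{fourth} holds on $M$ by continuity.
\end{proof}

\section{The sign of the average}
\label{sec:sign}
We split \eqref{reduced} into its part of average zero and its average.
That is, we set
\[
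\Sol=\{u\in C(M):\ u=\av u+GQ(u)\},\qquad D(u)=\av{Q(u)}-A,
\]
so that every $u\in\Sol$ with $D(u)=0$ is an $H^2$ solution of
\eqref{reduced}. This section is devoted to the following result.

\begin{Proposition}
\label{prop:sign}
There are $\lambda_0>0$ and $c_0\in\R$ such that, for
$\lambda\ge\lambda_0$ and $0<\eps\le1/\lambda$:
\begin{itemize}
\item[(i)] $D(u)>0$ for all $u\in\Sol$ with $\av u=c_0$;
\item[(ii)] there is $R=R(\eps,\lambda)>|c_0|$ such that $D(u)<0$ for
all $u\in\Sol$ with $|\av u|\ge R$.
\end{itemize}
\end{Proposition}
\begin{proof}
Let $K=\|\sigma\|_1+\kappa A+m$, and define $c_0$, $\delta$ and
$\lambda_0$ by
\[
f(e^{c_0+4K})=s-\frac{2m}3,\qquad
\delta=\min_{|r-c_0|\le4K}f'(e^r)e^r,\qquad
\lambda_0^2=\frac{5A}m\Bigl(1+\frac1\delta\Bigr).
\]
By ($f$0) and ($f$1), $c_0$ is well defined, $e^{c_0+4K}<t_*$ and
$\delta>0$. None of these constants depends on $\eps$ or $\lambda$.
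From the last expression in \eqref{Qdef} we read off
\begin{equation}
\label{identities}
\av{Q(u)}=\lambda^2\av{g_uN_u},\qquad
GQ(u)=G(\lambda^2g_uN_u)+\eps\lambda\,(N_u-\av{N_u}).
\end{equation}

Proof of (i). Suppose that $u\in\Sol$, $\av u=c_0$ and $D(u)\le0$.
Since $g_uN_u\ge0$, the last condition says that
$\|\lambda^2g_uN_u\|_1\le A$. By \eqref{identities}, \eqref{green},
\eqref{Nbound} and $\eps\lambda\le1$,
\[
\|\sigma+u-c_0\|_1=\|\sigma+GQ(u)\|_1\le\|\sigma\|_1+\kappa A+m=K.
\]
By Chebyshev's inequality, the set $E=\{|\sigma+u-c_0|\le4K\}$ has area
at least $\frac34|M|$. On $E$ we have $F_u\ge2m/3$ and $g_u\ge\delta$.
Since $F_u\ge0$ and $0\le N_u\le m$ on all of $M$, it follows that
\[
\av{F_u}\ge\frac m2,\qquad\av{N_u}\le\frac m4+\frac1\delta\av{g_uN_u}.
\]
Averaging \eqref{Ndef}, we arrive at
\[
\frac m2\le\av{F_u}=\av{N_u}+\eps\lambda\av{g_uN_u}
\le\frac m4+\Bigl(\frac1\delta+1\Bigr)\frac A{\lambda^2}
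\le\frac m4+\frac m5,
\]
which is impossible.

Proof of (ii). Consider any sequence $u_k\in\Sol$ with
$|\av{u_k}|\to\infty$. By Lemma~\ref{lem:Q} and \eqref{green},
$\|u_k-\av{u_k}\|_\infty\le\kappa\lambda m/\eps$, so
$|\sigma+u_k|\to\infty$ pointwise on $M'$. The function
$r\mapsto g(e^r)$ is bounded and tends to zero as $|r|\to\infty$. By
\eqref{identities}, \eqref{Nbound} and dominated convergence,
\[
D(u_k)\le\lambda^2m\av{g_{u_k}}-A\to-A<0.
\]
Hence (ii) holds for all large $R$.
\end{proof}

\section{Existence of two solutions}
\label{sec:existence}
It remains to turn a change of sign of $D$ on $\Sol$ into a solution.

\begin{Proposition}
\label{prop:ivt}
Let $a<b$ and $\theta\in\{1,-1\}$. Suppose that, for $u\in\Sol$, we
have $\theta D(u)>0$ if $\av u=a$, and $\theta D(u)<0$ if $\av u=b$.
Then \eqref{reduced} has a solution $u\in H^2$ with $a<\av u<b$.
\end{Proposition}
\begin{proof}
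Let $P(r)=\max\{a,\min\{r,b\}\}$, and define $T:C(M)\to C(M)$ by
\[
T(u)=P\bigl(\av u+\theta D(u)\bigr)+GQ(u).
\]
By Lemma~\ref{lem:Q} and (a), $T$ is continuous, and its range is
bounded in $H^2$, hence relatively compact in $C(M)$. By (c), $T$ has a
fixed point $u$. Its average $c=\av u$ satisfies
\[
c=P\bigl(c+\theta D(u)\bigr)\in[a,b],
\]
and therefore $u=c+GQ(u)\in\Sol$. If $c=a$, then $\theta D(u)>0$ and
$P(c+\theta D(u))>a$, a contradiction. In the same way $c\ne b$. So $c$
lies in $(a,b)$, where $P(r)=c$ forces $r=c$. We conclude that
$D(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda_0$, $c_0$ and $R$ from Proposition~\ref{prop:sign}.
Proposition~\ref{prop:ivt} applies with $(a,b,\theta)=(-R,c_0,-1)$ and
with $(a,b,\theta)=(c_0,R,1)$. It gives solutions $u_-$ and $u_+$ of
\eqref{reduced} with $\av{u_-}<c_0<\av{u_+}$. By
Lemma~\ref{lem:reduction}, both are smooth solutions of \eqref{fourth}.
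\end{proof}

\begin{Remark}
The powers $f(t)=t^\alpha$, $\alpha>0$, are mentioned as examples in
\cite{R}, although for $\alpha\ne1$ they satisfy ($f$0) only on
$(0,+\infty)$. The proof covers them too, for any $s>0$. Indeed, $f$
and $g$ are still continuous and $g(0)=0$, so the only thing lost is
smoothness at the points $p_j$. Since
$f(e^\us)=e^{\alpha\sigma}e^{\alpha u}$ belongs to $W^{2,q}$ for $q>1$
close to $1$, its Laplacian has no singular part at these points. The
computation in Lemma~\ref{lem:reduction} then gives \eqref{fourth} in
the sense of distributions on $M$.
\end{Remark}

\end{document}
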